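\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{example}[proposition]{Example}

\newcommand{\UU}{\mathbb U}
\newcommand{\XX}{\mathbb X}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\WW}{\mathbb W}
\newcommand{\fL}{\mathfrak L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\pde}{\textsc{pde}}

\title{One integral equation shows that slowly varying models emerge in long thin domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Channel flows, thin films and modulated patterns are routinely described by macroscale equations in the long direction alone.
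Roberts (2013) supported such descriptions with a theorem: where high spatial gradients are small, a \(C^N\) centre manifold exists across the domain and attracts nearby solutions exponentially quickly.
That proof combines a calculus of generating polynomials, three results imported from non-autonomous dynamics, and a Lyapunov function.
Here is a short proof that invokes no invariant manifold theory.
Projection onto polynomials gives the local system in one line, and triangularity gives its spectral gap.
A single convolution estimate then gives existence, smoothness and emergence.
The proof discards an assumption on the stable modes and doubles the guaranteed rate of attraction.
The linear macroscale model, with its exact error, follows in two paragraphs.
\end{abstract}

\tableofcontents

\section{Introduction}

In a long thin domain, structure across the domain usually relaxes well before structure along it has changed.
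This separation underlies the modelling of dispersion in pipes \citep[e.g.][]{Taylor53}, of liquid films \citep[e.g.][]{Oron97}, and of patterns near onset \citep[e.g.][]{Cross93}.
\citet{Roberts13} justified such models at finite scale separation.
His idea is to follow the first \(N\)~longitudinal derivatives of the field at each station, and to regard the higher derivatives as a small coupling to other stations.
His main result, the `existence and emergence' proposition of his \S5.4, asserts that a \(C^N\) centre manifold then exists globally in the domain, and that solutions approach solutions on it exponentially quickly for as long as they stay small.
This article gives a simpler proof (Proposition~\ref{prop:main}).

The original proof passes through Taylor remainders at unknown locations, three lemmas on a generating operator, and a recursion for generalised eigenvectors.
It then takes existence from \citet{AW96} and attraction from \citet{AW00}.
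The rate of attraction comes from a cited smooth normal form and a Lyapunov function, under an additional assumption.
\citet{RB17} and \citet{BR18} extended the approach to several long directions, and the latter differentiate the \pde\ directly and use an integral remainder, as we do.
\citet{Roberts20} treated nonlocal interactions.
All three still import the invariant manifold.
In related work, \citet{HR19} constructed manifolds for a nearby system in normal form, and \citet{KS26} constructed slow manifolds for domains of small thickness.

The proof here keeps Roberts' local polynomials, his view of the coupling, and his observation that the local operator is triangular.
Its other main tools are also classical: the Lyapunov--Perron integral equation with exponential weights \citep[e.g.][]{Vanderbauwhede89, Podvigina06}, a cut-off in the centre variables only \citep{VI92}, and tracking by matching centre coordinates at a late time \citep[cf.][]{FST89}.
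Smoothness is normally the long step, and is commonly proved by contractions on a scale of Banach spaces \citep[e.g.][]{VvG87, Lentjes26}.
We use the same growing weights, but simply differentiate an explicit geometric series term by term.
No novelty is claimed for the abstract centre manifold theorem itself.

The original proposition is worded informally, so we must fix its meaning.
Roberts treats the coupling in two ways, as a time dependent forcing and as a low-pass filtered interaction, and we prove the result for both.
We also state two semigroup properties that his proof uses, and we allow a choice of local coordinates that avoids a loss of smoothness.
Examples show why these points need care.

Section~\ref{sec:heat} introduces the coupling in a heat exchanger.
Section~\ref{sec:lin} derives the local system and settles the linear theory, and section~\ref{sec:non} proves the main result.
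We use only elementary semigroup and spectral theory \citep[e.g.][]{EN00}, polynomial interpolation, the contraction principle and dominated convergence.

\section{A heat exchanger remembers its coupling}
\label{sec:heat}

In the counter-flow heat exchanger of \citet[\S2]{Roberts13}, the mean and difference temperatures obey \(c_t=d_x\) and \(d_t=-d+c_x\).
Put \(z:=d_x-c_{xx}\).
Differentiating the two equations gives \(z_t=-z-d_{xxx}\), and so, exactly,
\begin{equation}
c_t=c_{xx}-\int_0^te^{s-t}d_{xxx}(x,s)\,ds+e^{-t}z(x,0).
\label{eq:heat}
\end{equation}
The right-hand side consists of a diffusion model, a memory of a higher derivative, and a transient.
Thus the relation that emerges between \(d_x\) and~\(c_{xx}\) moves with the history of the coupling~\(d_{xxx}\).
In general such dependence cannot be omitted.

\begin{example}[small coupling still matters]\label{eg:couple}
The system \(c_t=0\), \(d_t=-(1+\partial_x^2)^2d\) has cross-sectional eigenvalues \(0\) and~\(-1\).
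Both \((0,0)\) and \((0,\varepsilon\sin x)\) are steady solutions, and all their derivatives are small for small~\(\varepsilon\).
They have the same centre field~\(c\), so no one graph of \(d\) over~\(c\) attracts both.
Either the manifold depends upon the coupling, or short waves must be filtered from the coupling.
These are the two treatments mentioned in the Introduction.
\end{example}

\section{Local polynomials split the linear dynamics}
\label{sec:lin}

Let the field \(u(x,t)\) take values in a Banach space~\(\UU\) of cross-sectional structures, for \(x\) in an open, possibly periodic, domain~\(\XX\).
Consider
\begin{equation}
\partial_tu=\fL u+f[u],\qquad
\fL:=\sum_{\ell=0}^q\fL_\ell\partial_x^\ell,\qquad
f[u]:=f(u,\partial_xu,\ldots,\partial_x^qu),
\label{eq:pde}
\end{equation}
with \(q\geq1\), and fix a truncation \(N\geq1\).
Solutions of this \pde\ are classical: \(\partial_x^ju\) for \(j\leq N+q\), and \(\fL_\ell\partial_x^ju=\partial_x^j\fL_\ell u\) for \(j\leq N+\ell\), are continuous in~\((x,t)\).
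Let \(\UU_N\) be the space of polynomials in~\(\xi\), of degree at most~\(N\), with coefficients in~\(\UU\).
On~\(\UU_N\) define \(\cL:=\sum_\ell\fL_\ell\partial_\xi^\ell\).

\begin{assumption}\label{ass:spec}
The space \(\UU=\EE_c^0\oplus\EE_s^0\) is a sum of closed subspaces invariant under the strongly continuous semigroup~\(e^{t\fL_0}\).
The subspace~\(\EE_c^0\) has finite dimension~\(m\), and its eigenvalues satisfy \(|\Re\lambda|\leq\alpha\).
On~\(\EE_s^0\) the growth bound of the semigroup is at most \(-\beta<-N\alpha\).
Every~\(\fL_\ell\) is defined on the domain of~\(\fL_0\), and~\(\cL\), acting on polynomials with coefficients in that domain, generates a strongly continuous semigroup~\(S(t)\).
\end{assumption}

\citet{Roberts13} states the gap in terms of eigenvalues, and takes the existence of~\(S(t)\) for granted.
His proof needs the growth bound and the semigroup in order to apply \citet{AW96}, and the result is false if only the eigenvalues are controlled.%
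\footnote{Following \citet{Zabczyk75}, let \(\fL_0\) act on the Hilbert sum \(\EE_s^0=\bigoplus_n\mathbb C^n\) by one Jordan block of eigenvalue \(in-1\) on each summand, and let \(\fL_0=0\) on~\(\EE_c^0\).
The generalised eigenvectors are complete, yet \(\|e^{t\fL_0}|_{\EE_s^0}\|=1\) for all \(t\geq0\).
By uniform boundedness, some arbitrarily small \(x\)-independent solution in~\(\EE_s^0\) of \(\partial_tu=\fL_0u\) stays small but does not decay exponentially.}
Both properties are automatic when \(\fL_0\) generates an analytic semigroup and the other~\(\fL_\ell\) are \(\fL_0\)-bounded, as in all four of his examples.
In that case the growth bound equals the spectral bound, and \(\cL\) is sectorial because its resolvent is the finite sum \(R\sum_{j=0}^N[(\cL-\fL_0)R]^j\) with \(R=(\lambda-\fL_0)^{-1}\).

Let the columns of~\(V_0\) be a basis of~\(\EE_c^0\), and let \(Z_0:\UU\to\RR^m\) give the coordinates of the component in~\(\EE_c^0\).
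Besides preparing for section~\ref{sec:non}, this section reproves the linear result of \citet[\S3]{Roberts13}.

\begin{proposition}[linear model]\label{prop:lin}
Under Assumption~\ref{ass:spec}, with \(f=0\), the mean field \(c:=Z_0u\) satisfies, at each station and for each \(\gamma<\beta\),
\[
\partial_tc=\sum_{n=0}^NA_n\partial_x^nc+\mathcal E+O(e^{-\gamma t}).
\]
The matrices~\(A_n\) are given by~\eqref{eq:rec}, and the error~\(\mathcal E\) by~\eqref{eq:err}.
\end{proposition}

\subsection{Interpolate the local field}

At a station \(X\in\XX\), choose a closed interval \(J\ni0\), of positive length at most one, with \(X+J\subset\XX\).
Let \(\Pi\) be interpolation by~\(\UU_N\) at \(N+1\) nodes in~\(J\), either all zero or all distinct.
The first choice, \emph{Taylor nodes}, gives the Taylor polynomial used by Roberts.
Newton's formula writes~\(\Pi\psi\) in terms of divided differences, each an average over~\(J\) of some \(\psi^{(n)}/n!\) with \(n\leq N\).
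Hence \(\Pi:C^N(J,\UU)\to\UU_N\) has a bound that depends only upon~\(N\).

Write \(u(X+\xi,t)=v+\varphi\) with \(v:=\Pi u(X+\cdot,t)\), and apply~\(\Pi\) to~\eqref{eq:pde}.
Since \(\fL\) acts on polynomials as~\(\cL\), we obtain the exact local system
\begin{equation}
\dot v=\cL v+F(v,w),\qquad F(v,w):=r+\Pi f[v+\varphi],
\label{eq:local}
\end{equation}
where \(r:=\Pi\fL\varphi\).
The \emph{coupling} is \(w:=(r,\varphi)\), an element of \(\WW:=\UU_N\times C^{N+q}(J,\UU)\).

The coupling involves only derivatives beyond the~\(N\)th.
Indeed, \(1-\Pi\) annihilates polynomials, so
\[
\varphi=(1-\Pi)\int_0^\xi\frac{(\xi-s)^N}{N!}\,\partial_x^{N+1}u(X+s,t)\,ds ,
\]
and \(r=\sum_{\ell\geq1}\Pi\partial_\xi^\ell\fL_\ell\varphi\) because \(\Pi\varphi=0\).
Therefore \(w\) is bounded by a constant, independent of the nodes, times the supremum over \(X+J\) of
\begin{equation}
\|\partial_x^ju\|\quad(N<j\leq N+q),\qquad
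\|\fL_\ell\partial_x^ju\|\quad(N<j\leq N+\ell).
\label{eq:grad}
\end{equation}
These are the `gradients of~\(u_N\)' that Roberts requires to be small.
For Taylor nodes the coefficient of \(\xi^n/n!\) in~\(r\) is \(\sum_{\ell>N-n}\fL_\ell\partial_x^{n+\ell}u(X,t)\), which is his remainder~\(r_n\).

\subsection{Triangularity supplies the spectral gap}

\begin{lemma}\label{lem:split}
There is a projection~\(P\) on~\(\UU_N\), of rank \(m(N+1)\), that commutes with \(S(t)\) and~\(\partial_\xi\).
Put \(Q:=1-P\).
Given \(a>\alpha\) and \(\gamma<\beta\), there are \(\eta>0\) and an equivalent norm such that \(|v|=\max(|Pv|,|Qv|)\) and
\begin{equation}
|S(t)Q|\leq e^{-(\gamma+\eta)t},\qquad |S(-t)P|\leq e^{(a-\eta)t}\qquad(t\geq0).
\label{eq:dich}
\end{equation}
\end{lemma}

\begin{proof}
The bounded operator~\(\partial_\xi\) commutes with~\(\cL\), and hence with~\(S(t)\).
On constant polynomials \(S(t)=e^{t\fL_0}\).
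So \(S(t)\) never raises the degree, and acts on the leading coefficient as~\(e^{t\fL_0}\).
That is, \(S(1)\) is block triangular with diagonal blocks~\(e^{\fL_0}\).
Its spectrum therefore lies in the disjoint sets \(|z|\leq e^{-\beta}\) and \(e^{-\alpha}\leq|z|\leq e^\alpha\).

Let \(P\) be the Riesz projection for the second set.
It commutes with everything that commutes with~\(S(1)\).
As an integral of resolvents it is triangular, with the projection onto~\(\EE_c^0\) in each diagonal block, which gives its rank.
On its range \(S(t)\) is invertible.
Choose~\(\eta\) with \(\gamma+\eta<\beta\) and \(a-\eta>\alpha\).
The spectral radius formula gives~\eqref{eq:dich} up to constant factors, and these disappear in the norm
\[
|v|:=\sup_{t\geq0}\max\big\{e^{(\gamma+\eta)t}\|S(t)Qv\|,\ e^{-(a-\eta)t}\|S(-t)Pv\|\big\}.\qedhere
\]
\end{proof}

\subsection{The linear model follows}

Use Taylor nodes, and let \(Z_0\) act on each coefficient.
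The leading coefficient of a polynomial in~\(P\UU_N\) lies in~\(\EE_c^0\), so \(Z_0\) is injective on~\(P\UU_N\).
By counting dimensions it has there an inverse~\(\cV\), defined on all \(\RR^m\)-valued polynomials of degree at most~\(N\).
Put \(\cA:=Z_0\cL\cV\), so that \(\cL\cV=\cV\cA\).
Both \(\cV\) and~\(\cA\) commute with~\(\partial_\xi\), and so have the forms \(\sum_nV_n\partial_\xi^n\) and \(\sum_nA_n\partial_\xi^n\).
Comparing coefficients in \(\cL\cV=\cV\cA\) and \(Z_0\cV=1\) gives Roberts' recursion
\begin{equation}
\sum_{k=0}^n\fL_kV_{n-k}=\sum_{k=0}^nV_{n-k}A_k\quad(0\leq n\leq N),\qquad Z_0V_n=0\quad(n\geq1).
\label{eq:rec}
\end{equation}
Its solution is unique: applying~\(Z_0\) fixes~\(A_n\), and then \(V_n\) is fixed because \(A_0\) and \(\fL_0|_{\EE_s^0}\) have disjoint spectra.

The operator \(Z_0\cL-\cA Z_0\) vanishes on~\(P\UU_N\).
So \eqref{eq:local} with \(f=0\) gives
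\[
\partial_tZ_0v=\cA Z_0v+Z_0r+(Z_0\cL-\cA Z_0)Qv .
\]
Substitute \(Qv=S(t)Qv(0)+\int_0^tS(t-s)Qr(s)\,ds\) and set \(\xi=0\).
The initial value contributes \(O(e^{-\gamma t})\), since \(\cL S(t)Qv(0)=S(t)Q\cL v(0)\).
This proves Proposition~\ref{prop:lin} with
\begin{equation}
\mathcal E=\Big[Z_0r+(Z_0\cL-\cA Z_0)\int_0^tS(t-s)Qr(s)\,ds\Big]_{\xi=0}.
\label{eq:err}
\end{equation}
Splitting \(Z_0r=Z_0Pr+Z_0Qr\) gives the four terms of the remainder in \citet[\S3.3]{Roberts13}.

\section{A centre manifold attracts the nonlinear dynamics}
\label{sec:non}

\begin{assumption}\label{ass:non}
The function \(f:\UU^{q+1}\to\UU\) is~\(C^{N+2}\) near the origin, with \(f(0)=0\) and \(Df(0)=0\).
\end{assumption}

This is weaker than the original assumption, which asks for at least \(N+3\) derivatives.

Collect the local polynomials into a field~\(v(X)\).
Let \(\EE\) be the Banach space of continuous fields \(\XX\to\UU_N\) with relatively compact range, in the supremum norm, and treat fields of couplings likewise.
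Then \(S(t)\), \(P\), \(Q\) and~\(F\) act station by station, \(S(t)\) is strongly continuous on~\(\EE\), and \eqref{eq:dich} still holds.
Write \(\EE_c:=P\EE\) and \(\EE_s:=Q\EE\).
Both treatments of the coupling are cases of
\begin{equation}
\dot v=\cL v+F\big(v,Kv+w(t)\big),
\label{eq:sys}
\end{equation}
where \(K\) is bounded and linear, and \(w\) is a given piecewise continuous function on~\(\RR\).
Solutions of~\eqref{eq:sys} are understood in the mild (variation of constants) sense.

\begin{itemize}
\item \emph{Coupling as forcing.}
Take \(K=0\), and let \(w\) be the actual coupling of a solution of the \pde, extended by zero to other times as in~\eqref{eq:heat}.
Then \eqref{eq:sys} is exact.
The stations decouple, so we may take them singly, with \(\EE=\UU_N\) and with nodes chosen to suit each station.

\item \emph{Filtered coupling.}
As in \citet[\S5.4.2]{Roberts13}, replace the derivatives of~\(u_N\) by low-pass filtered derivatives of the top coefficient of~\(v\).
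This defines~\(K\), and \(w\) carries any forcing from the boundary.
On a domain of length~\(L\), the \(j\)th derivative filtered to wavenumbers below~\(\kappa\) has kernel bounded by \(\kappa^{j+1}/\pi\), and so norm at most \(L\kappa^{j+1}/\pi\).
On the line a smooth filter has norm~\(O(\kappa^j)\).
So a narrow filter makes \(\|K\|\) small.%
\footnote{If some~\(\fL_\ell\), \(\ell\geq1\), is unbounded, then the filter must also smooth across the section. The original proof likewise needs the filtered coupling to be Lipschitz.}
\end{itemize}

The rest of this section proves the main result.
Given \(\gamma\in(N\alpha,\beta)\), fix \(a\) with \(\alpha<a<\gamma/N\), and use the norm of Lemma~\ref{lem:split}.

\begin{proposition}[existence and emergence]\label{prop:main}
Let Assumptions \ref{ass:spec} and~\ref{ass:non} hold, and let \(N\alpha<\gamma<\beta\).
Use distinct nodes or, if \(f\) is~\(C^{2N}\), either kind of nodes.
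There are \(\rho,\delta>0\), independent of \(\XX\) and of the nodes, such that system~\eqref{eq:sys} has the following properties whenever \(\|K\|\leq\delta\) and \(\sup_t|w(t)|\leq\delta\).
\begin{enumerate}
\item There are \(C^N\) maps \(h_t:\EE_c\to\EE_s\) whose graphs~\(\cM_t\) are locally invariant: a solution that starts on the graph stays on it while \(|v|\leq\rho\).
The map~\(h_t\) depends upon~\(w\) only through its values up to time~\(t\).
If \(w=0\), then the graph is independent of~\(t\), contains the origin, and is tangent there to the centre subspace of the linearised system, which is~\(\EE_c\) when \(K=0\).
\item Let \(v\) be a solution with \(|v|\leq\rho/4\) on \(I=[0,T]\) or \(I=[0,\infty)\).
Then there is a solution \(v^*(t)\in\cM_t\) such that \(|v(t)-v^*(t)|\leq\rho e^{-\gamma t}\) for all \(t\in I\).
\end{enumerate}
\end{proposition}

In particular, the proposition applies to every solution of the \pde~\eqref{eq:pde} that is small together with its first \(N\)~derivatives, in any open domain where the gradients~\eqref{eq:grad} are small enough.
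Each station then has a manifold of dimension \(m(N+1)\), with a common neighbourhood and a common rate, and their product is the manifold global in~\(\XX\).
As in the original, \(v^*\) solves the local system with the same coupling, and is not claimed to come from another solution of the \pde.

Taylor nodes are allowed for every multinomial nonlinearity.
Distinct nodes are needed only when \(f\) has limited smoothness.

\begin{example}[Taylor coefficients lose derivatives]
For \(c_t=0\) and \(d_t=-d+\sigma(c)\), the attracting manifold in Taylor coefficients consists of equilibria, and includes the relation \(d_N=\sigma^{(N)}(c_0)c_1^N+\cdots\).
If \(\sigma\) is only~\(C^{N+3}\), then this graph is only~\(C^3\).
With distinct nodes the relation is \(d=\sigma(c)\) at each node, and nothing is lost.
\end{example}

\subsection{The local nonlinearity is smooth and small}

\begin{lemma}\label{lem:F}
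For the nodes of Proposition~\ref{prop:main}, the function~\(F\) is~\(C^N\) with bounded derivatives on a ball about the origin, and there
\[
|F|\leq C(|v|^2+|w|),\qquad |D_vF|\leq C(|v|+|w|),\qquad |D_wF|\leq C.
\]
Neither the ball nor~\(C\) depends upon the nodes.
\end{lemma}

\begin{proof}
For \(n\leq N\), the chain rule expresses \(\partial_\xi^nf[\psi]\) as a \(C^2\)~function of \(\psi(\xi),\ldots,\psi^{(N+q)}(\xi)\) that vanishes at the origin together with its derivative.
The three inequalities follow from the uniform bound on~\(\Pi\).
For distinct nodes, \(\Pi f[\psi]\) is a linear combination of the values of~\(f[\psi]\) at the nodes, and so is as smooth as~\(f\).
For Taylor nodes it involves \(N\)~derivatives of~\(f\), and so is~\(C^N\) when \(f\) is~\(C^{2N}\).
\end{proof}

The lemma also holds for \(F\) acting on fields, because each continuous derivative of~\(F\) is uniformly continuous at the points of a compact set.

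Take a smooth, compactly supported map~\(\chi\) of the finite dimensional space~\(P\UU_N\) to itself that is the identity on the unit ball.
Set \(\delta:=\rho^2\) and, station by station, \(\theta(v):=\rho\chi(Pv/\rho)+Qv\).
We study
\begin{equation}
\dot v=\cL v+g(t,v),\qquad g(t,v):=F\big(\theta(v),K\theta(v)+w(t)\big),
\label{eq:cut}
\end{equation}
in the convex \emph{slab} \(\{v\in\EE:|Qv|\leq\rho\}\).
This system agrees with~\eqref{eq:sys} where \(|v|\leq\rho\).
Near the slab \(\theta=O(\rho)\) and \(D\theta=O(1)\).
By Lemma~\ref{lem:F}, \(g\) is~\(C^N\) in~\(v\) with bounded derivatives, \(g=O(\rho^2)\), and \(Dg=O(\rho)\).
Fix \(\rho\) so small that, on the slab,
\begin{equation}
|g|\leq\eta\rho/8,\qquad |Dg|\leq\eta/4.
\label{eq:small}
\end{equation}

\subsection{One estimate compares any two solutions}

Define \(G(t):=S(t)Q\) for \(t\geq0\), and \(G(t):=-S(t)P\) for \(t<0\).
On a given time interval put
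\[
(\cG\psi)(t):=\int G(t-s)\psi(s)\,ds,\qquad \|\psi\|_\mu:=\sup_te^{\mu t}|\psi(t)|.
\]
For every \(\mu\in[a,\gamma]\), the bounds~\eqref{eq:dich} give \(|G(t)|\leq e^{-\mu t-\eta|t|}\).
Hence
\begin{equation}
\int|G(t-s)|\,e^{-\mu s}\,ds\leq\frac2\eta\,e^{-\mu t}\qquad(a\leq\mu\leq\gamma).
\label{eq:key}
\end{equation}
Everything below follows from this estimate.

Let \(v\) solve~\eqref{eq:cut} in the slab on~\([t_0,\tau]\).
Integrate~\(Qv\) forward from~\(t_0\), and \(Pv\) backward from~\(\tau\), to get
\begin{equation}
v(t)=S(t-t_0)Qv(t_0)+S(t-\tau)Pv(\tau)+[\cG g(\cdot,v)](t).
\label{eq:two}
\end{equation}
For two paths \(v\) and~\(v+z\) in the slab, write
\[
g(t,v+z)-g(t,v)=B(t)z,\qquad B(t):=\int_0^1Dg(t,v+\lambda z)\,d\lambda .
\]
Then \(|B|\leq\eta/4\), and so \eqref{eq:key} shows that
\begin{equation}
\|\cG Bz\|_\mu\leq\tfrac12\|z\|_\mu\qquad(a\leq\mu\leq\gamma).
\label{eq:half}
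\end{equation}

\subsection{Histories form an invariant graph}

A \emph{history} at time~\(\tau\) is a solution of~\eqref{eq:cut} on \((-\infty,\tau]\) that lies in the slab.
Let \(t_0\to-\infty\) in~\eqref{eq:two}.
A history with \(Pv(\tau)=p\) thus satisfies
\begin{equation}
v=S(\cdot-\tau)p+\cG g(\cdot,v),
\label{eq:LP}
\end{equation}
and has \(\|v\|_a<\infty\) because \(g\) is bounded.
Conversely, every continuous solution of~\eqref{eq:LP} in the slab is such a history.

Consider the complete metric space of continuous paths in the slab with \(\|v\|_a<\infty\).
By \eqref{eq:dich} and~\eqref{eq:small}, the right-hand side of~\eqref{eq:LP} has stable component at most~\(\rho/8\), so it maps this space to itself.
By~\eqref{eq:half} it is a contraction.
Hence each \(p\in\EE_c\) has exactly one history~\(v(t;p)\), and \(|Qv(t;p)|\leq\rho/8\).
Subtracting two copies of~\eqref{eq:LP} and using~\eqref{eq:half} gives
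\begin{equation}
|v(t;p')-v(t;p)|\leq2e^{a(\tau-t)}|p'-p|\qquad(t\leq\tau).
\label{eq:lip}
\end{equation}

Define \(h_\tau(p):=Qv(\tau;p)\), so that \(\cM_\tau\) is the set of endpoints of histories.
A history remains a history when it is shortened, or when it is continued by a solution with \(|v|\leq\rho\).
This proves invariance.
Equation~\eqref{eq:LP} involves~\(w\) only up to time~\(\tau\).
If \(w=0\), then it is invariant under time shifts, and \(v(t;0)=0\).

\subsection{A geometric series makes the graph smooth}

Shift time so that \(\tau=0\).
The difference \(z=v(\cdot;p')-v(\cdot;p)\) satisfies \(z=S(\cdot)(p'-p)+\cG Bz\).
By~\eqref{eq:half} we may iterate this equation to obtain \(z(t)=\sum_{n\geq0}T_n(t)(p'-p)\), where \(T_0(t):=S(t)P\) and
\[
T_n(t):=\int_{(-\infty,0]^n}G(t-s_1)B(s_1)\,G(s_1-s_2)B(s_2)\cdots B(s_n)\,S(s_n)P\,ds .
\]
(Such integrals are taken strongly. The integrands are piecewise strongly continuous, so their norms are measurable.)

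By~\eqref{eq:key}, the integrand has a majorant, independent of \(p\) and~\(p'\), whose integral is at most \(2^{-n}e^{-at}\).
By~\eqref{eq:lip}, \(B(s)\to Dg(s,v(s;p))\) in norm for each~\(s\) as \(p'\to p\).
Dominated convergence therefore shows that \(v(t;\cdot)\) is~\(C^1\), with
\begin{equation}
D_pv(t;p)=\sum_{n\geq0}T_n(t),\qquad\text{where now } B(s)=Dg(s,v(s;p)),
\label{eq:series}
\end{equation}
and that \(|D_pv|\leq2e^{-at}\).

Suppose, for some \(1\leq j<N\), that \(v(t;\cdot)\) is~\(C^j\) with \(|D_p^iv|\leq Ce^{-iat}\) for \(1\leq i\leq j\).
By the chain rule, \(B(s)\) is then \(C^j\) in~\(p\), with \(|D_p^iB(s)|\leq C'e^{-ias}\) for the same~\(i\).
Differentiating the integrand of~\(T_n\) \(j\)~times gives \(n^j\)~products, and in each at most~\(j\) of the factors~\(B\) are differentiated.
Integrate the norm of one product from right to left.
The running bound has the form~\(Me^{-\mu s}\), and starts with \(M=1\) and \(\mu=a\).
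By~\eqref{eq:key},
\begin{itemize}
\item a factor \(GB\) halves~\(M\) and leaves \(\mu\) unchanged;
\item a factor \(G\,D_p^iB\) multiplies~\(M\) by \(2C'/\eta\) and adds~\(ia\) to~\(\mu\).
\end{itemize}
Estimate~\eqref{eq:key} applies at every step because \(\mu\leq(j+1)a\leq Na<\gamma\).
The total is thus at most
\[
C''n^j2^{-n}e^{-(j+1)at},
\]
which is summable in~\(n\).
These majorants, and those for fewer than \(j\)~derivatives, are independent of~\(p\).
So we may differentiate~\eqref{eq:series} \(j\)~times under the sum and the integrals, and the result is continuous in~\(p\).
Hence \(v(t;\cdot)\) is~\(C^{j+1}\) with \(|D_p^{j+1}v|\leq Ce^{-(j+1)at}\), for a new constant~\(C\).
By induction \(h_\tau\) is~\(C^N\).

When \(w=0\) and \(p=0\), the series~\eqref{eq:series} solves the linearisation of~\eqref{eq:LP}.
So the tangent space at the origin consists of the endpoints of those solutions of the linearised system that have \(\|v\|_a<\infty\), which is its centre subspace.
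If also \(K=0\), then \(B=0\) and \(Dh_\tau(0)=0\).
This proves Part~1.

\subsection{Matching at late times gives emergence}

Let \(v\) be as in Part~2.
For \(\tau\in I\), let \(v^\tau\) be the history at time~\(\tau\) with \(Pv^\tau(\tau)=Pv(\tau)\).
By~\eqref{eq:two}, on~\([0,\tau]\) the difference \(z=v-v^\tau\) satisfies \(z=S(\cdot)Qz(0)+\cG Bz\).
Since \(|Qz(0)|\leq\rho/4+\rho/8\), inequality~\eqref{eq:half} with \(\mu=\gamma\) gives
\begin{equation}
|v(t)-v^\tau(t)|\leq\tfrac34\rho e^{-\gamma t}\qquad(0\leq t\leq\tau).
\label{eq:track}
\end{equation}
If \(I=[0,T]\), then take \(v^*:=v^T\).

If \(I=[0,\infty)\), then let \(\tau'>\tau\).
Both \(v^\tau\) and~\(v^{\tau'}\) are histories at time~\(\tau\), and by~\eqref{eq:track} their centre components at that time differ by at most~\(\rho e^{-\gamma\tau}\).
So \eqref{eq:lip} gives
\[
|v^{\tau'}(t)-v^\tau(t)|\leq2\rho e^{-at}e^{-(\gamma-a)\tau}\qquad(t\leq\tau).
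\]
As \(\gamma>a\), the histories converge locally uniformly, as \(\tau\to\infty\), to a solution~\(v^*\) of~\eqref{eq:cut} that lies in the slab for all time and inherits~\eqref{eq:track}.

In both cases \(v^*\) is a history at each \(t\in I\), so \(v^*(t)\in\cM_t\).
Also \(|v^*|\leq\rho/4+3\rho/4=\rho\) on~\(I\), so \(v^*\) solves the original system~\eqref{eq:sys}.
This proves Part~2, and with it Proposition~\ref{prop:main}.\qed

\section{Conclusion}

The existence and emergence theorem of \citet{Roberts13} rests on three facts.
Constant coefficient operators preserve polynomials, which replaces the calculus of the generating operator.
The local semigroup is triangular, which replaces the construction of generalised eigenvectors.
The convolution estimate~\eqref{eq:key} holds for a whole interval of weights, which replaces the imported manifold theorem, the topological equivalence, the normal form and the Lyapunov function.
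The lowest weight gives existence, the highest gives emergence, and those in between give smoothness.

The shorter argument also gives more.
The original rate of attraction is below~\(\beta/2\), and needs the off-diagonal blocks of the stable operator to be small.
Here every rate below~\(\beta\) is attained, with no such condition.

As in the original, smallness of the high gradients is a hypothesis on the solution.
Example~\ref{eg:couple} shows that the cross-sectional spectrum does not control them.
Bounding them from initial and boundary data needs further information about the particular \pde.

\begin{thebibliography}{99}
\raggedright

\bibitem[Aulbach \& Wanner(1996)]{AW96}
Aulbach, B. \& Wanner, T. (1996), Integral manifolds for Carath\'eodory type differential equations in Banach spaces, \emph{in} Six Lectures on Dynamical Systems, World Scientific, pp.~45--119.

\bibitem[Aulbach \& Wanner(2000)]{AW00}
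Aulbach, B. \& Wanner, T. (2000), The Hartman--Grobman theorem for Carath\'eodory-type differential equations in Banach spaces, \emph{Nonlinear Anal.} \textbf{40}, 91--104.

\bibitem[Bunder \& Roberts(2018)]{BR18}
Bunder, J.~E. \& Roberts, A.~J. (2018), Nonlinear emergent macroscale PDEs, with error bound, for nonlinear microscale systems, arXiv:1806.10297.

\bibitem[Cross \& Hohenberg(1993)]{Cross93}
Cross, M.~C. \& Hohenberg, P.~C. (1993), Pattern formation outside of equilibrium, \emph{Rev. Mod. Phys.} \textbf{65}, 851--1112.

\bibitem[Engel \& Nagel(2000)]{EN00}
Engel, K.-J. \& Nagel, R. (2000), \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer.

\bibitem[Foias et~al.(1989)]{FST89}
Foias, C., Sell, G.~R. \& Titi, E.~S. (1989), Exponential tracking and approximation of inertial manifolds for dissipative nonlinear equations, \emph{J. Dynam. Differential Equations} \textbf{1}, 199--244.

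\bibitem[Hochs \& Roberts(2019)]{HR19}
Hochs, P. \& Roberts, A.~J. (2019), Normal forms and invariant manifolds for nonlinear, non-autonomous PDEs, viewed as ODEs in infinite dimensions, arXiv:1906.04420.

\bibitem[Kuehn \& Sulzbach(2026)]{KS26}
Kuehn, C. \& Sulzbach, J.-E. (2026), Thin domains, reduction, and slow manifolds, arXiv:2606.05398.

\bibitem[Lentjes et~al.(2026)]{Lentjes26}
Lentjes, B., Dani\"els, S., Follon, M. \& Kuznetsov, Yu.~A. (2026), Center manifolds and normal forms for nonlinearly periodically forced DDEs, arXiv:2601.18918.

\bibitem[Oron et~al.(1997)]{Oron97}
Oron, A., Davis, S.~H. \& Bankoff, S.~G. (1997), Long-scale evolution of thin liquid films, \emph{Rev. Mod. Phys.} \textbf{69}, 931--980.

\bibitem[Podvigina(2006)]{Podvigina06}
Podvigina, O.~M. (2006), The center manifold theorem for center eigenvalues with non-zero real parts, arXiv:physics/0601074.

\bibitem[Roberts(2013)]{Roberts13}
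Roberts, A.~J. (2013), Macroscale, slowly varying, models emerge from the microscale dynamics in long thin domains, arXiv:1310.1541. A version appeared in \emph{IMA J. Appl. Math.} \textbf{80} (2015), 1492--1518; section numbers here refer to the preprint.

\bibitem[Roberts(2020)]{Roberts20}
Roberts, A.~J. (2020), Rigorous modelling of nonlocal interactions determines a macroscale advection-diffusion PDE, arXiv:2001.07338.

\bibitem[Roberts \& Bunder(2017)]{RB17}
Roberts, A.~J. \& Bunder, J.~E. (2017), Slowly varying, macroscale models emerge from microscale dynamics over multiscale domains, \emph{IMA J. Appl. Math.} \textbf{82}, 971--1012.

\bibitem[Taylor(1953)]{Taylor53}
Taylor, G.~I. (1953), Dispersion of soluble matter in solvent flowing slowly through a tube, \emph{Proc. Roy. Soc. Lond. A} \textbf{219}, 186--203.

\bibitem[Vanderbauwhede(1989)]{Vanderbauwhede89}
Vanderbauwhede, A. (1989), Centre manifolds, normal forms and elementary bifurcations, \emph{Dynamics Reported} \textbf{2}, 89--169.

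\bibitem[Vanderbauwhede \& Iooss(1992)]{VI92}
Vanderbauwhede, A. \& Iooss, G. (1992), Center manifold theory in infinite dimensions, \emph{Dynamics Reported (New Series)} \textbf{1}, 125--163.

\bibitem[Vanderbauwhede \& van Gils(1987)]{VvG87}
Vanderbauwhede, A. \& van Gils, S.~A. (1987), Center manifolds and contractions on a scale of Banach spaces, \emph{J. Funct. Anal.} \textbf{72}, 209--224.

\bibitem[Zabczyk(1975)]{Zabczyk75}
Zabczyk, J. (1975), A note on \(C_0\)-semigroups, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{23}, 895--898.

\end{thebibliography}

\end{document}
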